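\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Qb{\overline{\mathbb Q}}
\def\GL{{\rm GL}}
\def\Sym{{\rm Sym}}
\def\As{{\rm As}}
\def\Aut{{\rm Aut}}
\def\Res{{\rm Res}}
\def\Eis{{\rm Eis}}
\def\diag{{\rm diag}}
\def\tr{{\rm tr}}
\def\W{\mathcal W}
\def\Sh{\mathcal S}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\Lat{\mathcal L}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[The exterior and the symmetric square $L$-function]{Rationality results for the exterior and the symmetric square $L$-function without a non-vanishing hypothesis}
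\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a cohomological cuspidal automorphic representation of $\GL_{2n}$, $n\ge 2$. For $\Pi$ self-dual of symplectic type over a totally real field, Grobner related the residue of the exterior square and the value of the symmetric square $L$-function at $s=1$ to periods. His formulas contain the factor $L(\frac12,\Pi)$ and give no information when it vanishes. We prove formulas without this factor, over every number field and for every similitude character. Over totally real fields we then drop self-duality and show that the critical values at $s=1$ of both $L$-functions change only by non-zero algebraic factors under all totally even twists of $2$-power order. No regularity of the weight and no non-vanishing of a central value is assumed. The proof compares the Asai $L$-values of the base changes of $\Pi$ to two different CM-fields.
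\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}
Let $F$ be a number field and let $\Pi$ be a cuspidal automorphic representation of $\GL_{2n}(\A_F)$ which is cohomological of weight $\mu$. The cohomology of arithmetic groups gives $\Pi_f$ a rational structure. Comparison with the Whittaker model yields periods $p^b(\Pi)$ and $p^t(\Pi)$ in the bottom and the top degree \cite{RS}. They describe the residues of Rankin--Selberg and Asai $L$-functions, by work of Grobner--Harris--Lapid \cite{GHL} and Balasubramanyam--Raghuram \cite{BR}. If $\Pi$ has a Shalika model, there is also the Shalika period $\omega(\Pi)$ of Grobner--Raghuram \cite{GR}, which for totally real $F$ describes the critical values of the standard $L$-function. We refer to \cite{JST,JLST} for the later development of that result, and to \cite{Ra,CCDR} for relations among these periods.

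The starting point of the present paper is a theorem of Grobner \cite{Gro}. Suppose that $F$ is totally real and that $\Pi$ is unitary, with $L^S(s,\Pi,\Lambda^2)$ having a pole at $s=1$. Then, for certain archimedean periods, the quotients
\begin{equation}\label{eq:grobner}
\frac{L(\frac12,\Pi_f)\cdot\Res_{s=1}L^S(s,\Pi,\Lambda^2)}{p^t(\Pi)\,p^t(\Pi_\infty)}
\qquad\text{and}\qquad
\frac{L(\frac12,\Pi_f)\,p^b(\Pi)\,p^b(\Pi_\infty)}{L^S(1,\Pi,\Sym^2)}
\end{equation}
are $\Aut(\C)$-equivariant. If $L(\frac12,\Pi_f)=0$, both are zero. The corollaries of \cite{Gro} in terms of Shalika periods, which allow both sides to be multiplied by zero, then carry no information either.

The extra factor comes from the Bump--Friedberg integral, which represents the product of the exterior square and the standard $L$-function. One may try to replace $L(\frac12,\Pi_f)$ by another critical value of a twist of $\Pi$. However, if $\mu_{n,v}=\mu_{n+1,v}$ at some real place, for instance for constant coefficients, the centre is the only critical point. A twist with non-zero central value is known to exist for $\GL_4/\Q$ \cite{RY}, but to our knowledge not for general $\Pi$ in higher rank. Our aim is to prove results which do not depend on this problem.

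\subsection{The main results of this paper}
For a field $\mathbb K\subset\C$, we write $x\sim_{\mathbb K}y$ if $x$ and $y$ are both non-zero and $x/y\in\mathbb K$. We call $\Pi$ \emph{$\eta$-symplectic}, for a Hecke character $\eta$, if $\Pi\otimes|\eta|^{-1/2}$ is unitary and $L^S(s,\Pi,\Lambda^2\otimes\eta^{-1})$ has a pole at $s=1$. With $\G(\eta)$ the Gauss sum, put
\begin{equation}\label{eq:WS}
P^t(\Pi):=\frac{p^t(\Pi)}{\omega(\Pi)\,\G(\eta)^{n(n-1)}},\qquad
P^b(\Pi):=p^b(\Pi^\vee)\,\omega(\Pi)\,\G(\eta)^{n(n-1)}.
\end{equation}
These generalize the Whittaker--Shalika periods of \cite{Gro}. Precise definitions are given in \S\ref{sect:periods}.

\begin{thm}\label{thm:A}
Let $F$ be any number field, $n\geq2$, and let $\Pi$ be a cohomological, $\eta$-symplectic, cuspidal automorphic representation of $\GL_{2n}(\A_F)$. There are non-zero archimedean periods $P^t(\Pi_\infty)$ and $P^b(\Pi_\infty)$, independent of $\Pi_f$ and $\eta_f$, such that
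\begin{align*}
\Res_{s=1}L^S(s,\Pi,\Lambda^2\otimes\eta^{-1})&\ \sim_{\Q(\Pi,\eta)}\ P^t(\Pi)\,P^t(\Pi_\infty),\\
L^S(1,\Pi,\Sym^2\otimes\eta^{-1})&\ \sim_{\Q(\Pi,\eta)}\ P^b(\Pi)\,P^b(\Pi_\infty).
\end{align*}
If $F$ has a real place, both relations are $\Aut(\C)$-equivariant.
\end{thm}

This is proved in \S\ref{sect:A}. For $F$ totally real and $\eta=1$, combining it with \cite[Thm.~7.1.2]{GR} gives back \eqref{eq:grobner}, up to the normalization of the archimedean periods. The proof is short: the Jacquet--Shalika integral compares the Whittaker and the Shalika model directly, so the cycle attached to $\GL_n\times\GL_n$ is not needed.

That comparison uses the pole, and so says nothing about other twists. These are the subject of our second and principal theorem. Let $F$ be totally real. There is an integer $w$ with $\mu_{i,v}+\mu_{2n+1-i,v}=w$ for all $i$ and $v$. Let $\Theta^+$, resp.\ $\Theta^-$, be the set of Hecke characters $\theta$ of $F$ such that
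$$\theta_v(x)=x^w,\qquad\text{resp.}\qquad\theta_v(x)={\rm sgn}(x)\,x^w,\qquad\text{for all }v\mid\infty .$$
Write $R^+=\Sym^2$ and $R^-=\Lambda^2$. Among the algebraic characters of absolute value $\|\cdot\|^w$, those in $\Theta^\pm$ are exactly the ones for which $s=1$ is critical for $L(s,\Pi,R^\pm\otimes\theta)$.

\begin{thm}\label{thm:B}
Let $F$ be totally real, $n\ge2$, and let $\Pi$ be any cohomological cuspidal automorphic representation of $\GL_{2n}(\A_F)$. Let $\chi$ be a Hecke character of $2$-power order with $\chi_\infty=1$. Then
\begin{align*}
L^S(1,\Pi,\Sym^2\otimes\theta\chi)&\ \sim_{\Qb}\ L^S(1,\Pi,\Sym^2\otimes\theta)&&\text{for all }\theta\in\Theta^+,\\
L^S(1,\Pi,\Lambda^2\otimes\theta\chi)&\ \sim_{\Qb}\ L^S(1,\Pi,\Lambda^2\otimes\theta)&&\text{for all }\theta\in\Theta^-.
\end{align*}
\end{thm}

These relations are predicted by the conjectures of Deligne and Blasius \cite{Bl}. The representation $\Pi$ need not be essentially self-dual, and $\mu=0$ is allowed. The theorem extends to Artin representations of $2$-groups, see Cor.~\ref{cor:artin}. If $\Pi$ is $\eta$-symplectic, then $\eta^{-1}\in\Theta^+$ (\S\ref{sect:real}), and the two theorems combine as follows.

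\begin{cor}\label{cor:C}
Let $F$ be totally real and $\Pi$ as in Thm.~\ref{thm:A}. For every Hecke character $\chi$ of $2$-power order with $\chi_\infty=1$,
$$L^S(1,\Pi,\Sym^2\otimes\eta^{-1}\chi)\ \sim_{\Qb}\ P^b(\Pi)\,P^b(\Pi_\infty).$$
\end{cor}

Here is the idea behind Thm.~\ref{thm:B}. Let $E/F$ be a totally imaginary quadratic extension, with quadratic character $\nu_E$. The Asai $L$-function of the base change $\Pi_E$ factors as
\begin{equation}\label{eq:factor}
L^S(s,\Pi_E,\As\otimes\theta)=L^S(s,\Pi,\Sym^2\otimes\theta)\,L^S(s,\Pi,\Lambda^2\otimes\theta\nu_E).
\end{equation}
Flicker's integral for the left hand side involves no standard $L$-function. It shows that the value at $s=1$ is independent of $\theta\in\Theta^+$ modulo $\Qb^\times$ (Thm.~\ref{thm:asai}). A single field $E$ cannot separate the two factors, but two fields can. If $\chi=\nu_{E_1}\nu_{E_2}$, the exterior squares cancel in
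$$\frac{L^S(1,\Pi_{E_1},\As\otimes\theta\chi)\,L^S(1,\Pi_{E_2},\As\otimes\theta\chi)}{L^S(1,\Pi_{E_1},\As\otimes\theta)\,L^S(1,\Pi_{E_2},\As\otimes\theta)}
=\left(\frac{L^S(1,\Pi,\Sym^2\otimes\theta\chi)}{L^S(1,\Pi,\Sym^2\otimes\theta)}\right)^{2}.$$
Induction along totally real quadratic extensions then reaches all characters of $2$-power order.

The auxiliary Thm.~\ref{thm:asai} follows a known pattern. For $\GL_2$, the cohomological study of critical Asai $L$-values is due to Ghate \cite{Gh}. For conjugate self-dual representations of $\GL_N$, the value at $s=1$ is treated in \cite{GHL,GL}. Our Eisenstein class is a variant of that of Bergeron--Charollois--Garc\'ia \cite{BCG}. The archimedean non-vanishing rests on a recent preprint of Lin and She \cite{LS}, whose result is stated as Thm.~\ref{thm:LS}.

We fall short of the full conjecture in two respects. Thm.~\ref{thm:B} should hold for $\chi$ of any finite order, and our argument does not reach characters of odd order. It should also hold $\Aut(\C)$-equivariantly after inserting Gauss sums, whereas we extract roots and obtain only algebraicity. In addition, as in \cite{Gro}, the archimedean periods are not evaluated.

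\section{Notation and conventions}

\subsection{Fields and groups}
Let $F$ be a number field with $r_1$ real and $r_2$ complex places, let $\A$ be its ring of ad\`eles, and let $\psi$ be a non-trivial character of $F\backslash\A$. Put $N=2n\geq 4$ and $G=\GL_N/F$, with centre $Z$. Let $K_\infty\subset G_\infty$ be the standard maximal compact subgroup. A superscript $\circ$ denotes the identity component. We write $U_m\subset\GL_m$ for the group of upper unitriangular matrices and $e_m=(0,\dots,0,1)$.

Non-archimedean Haar measures give volume $1$ to the integral points. A \emph{universal constant} is a non-zero complex number which depends only on $n$ and on the fields, additive characters and archimedean measures in use. The finite set of places $S=S_\infty\cup S_f$ contains all places at which the data under consideration ramify.

\subsection{Automorphisms of $\C$}
For $\sigma\in\Aut(\C)$, let $u=u_\sigma\in\widehat\Z^\times$ be its image under the cyclotomic character, so that $\sigma(\psi_f(x))=\psi_f(ux)$. The Gauss sum of an algebraic Hecke character $\eta$ is non-zero and satisfies
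\begin{equation}\label{eq:gauss}
\sigma(\G(\eta))={}^\sigma\eta(u)\,\G({}^\sigma\eta).
\end{equation}

\section{Facts about cuspidal automorphic representations}

\subsection{Cohomology}\label{sect:coh}
Let $V_\mu$ be an irreducible algebraic representation of $G_\infty$, of highest weight $\mu$. We abbreviate $H^q(\mathfrak g_\infty,K_\infty^\circ Z_\infty^\circ;-)$ to $H^q(-)$. A cuspidal representation $\Pi$, not necessarily unitary, is cohomological of weight $\mu$ if $H^*(\Pi_\infty\otimes V_\mu)\neq0$. The extreme degrees of this cohomology are
$$b=r_1n^2+r_2(2n^2-n),\qquad t=r_1(n^2+n-1)+r_2(2n^2+n-1).$$
For $q\in\{b,t\}$ and every character $\epsilon$ of $\pi_0(G_\infty)$, the eigenspace $H^q(\Pi_\infty\otimes V_\mu)[\epsilon]$ is a line \cite[Lem.~3.14]{Cl}.

For a small compact open subgroup $K_f\subset G(\A_f)$, the space
$$Y_G=G(F)\backslash G(\A)/K_\infty^\circ Z_\infty^\circ K_f$$
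is an oriented manifold of dimension $b+t$, on which $V_\mu$ defines a local system. Rapidly decreasing forms compute $H^*_c(Y_G,V_\mu)$ \cite[\S5]{Bo}. This gives an embedding of $H^q(\Pi\otimes V_\mu)$ into $\varinjlim_{K_f}H^q_c(Y_G,V_\mu)$.

By \cite[Thm.~3.13]{Cl}, ${}^\sigma\Pi_f$ is the finite part of a cohomological cuspidal representation ${}^\sigma\Pi$, and $\Pi_f$ is defined over its field of rationality, a number field $\Q(\Pi)$. The action of $\sigma$ on Betti cohomology maps $H^q(\Pi\otimes V_\mu)[\epsilon]$ onto $H^q({}^\sigma\Pi\otimes{}^\sigma V_\mu)[\epsilon]$; see also \cite{RS} and \cite[\S4.3]{Gro}.

\subsection{The two $L$-functions}\label{sect:L}
Let $\theta$ be a Hecke character such that $\Pi\otimes|\theta|^{1/2}$ is unitary. The functions $L^S(s,\Pi,R^\pm\otimes\theta)$ are meromorphic and \emph{have no zero at $s=1$}, by Shahidi \cite{Sh}. Their product is $L^S(s,\Pi\times\Pi\otimes\theta)$. The unramified Euler factors are finite and non-zero at $s=1$ \cite{JS1}. If $\theta$ is algebraic, these values are algebraic and $\Aut(\C)$-equivariant. We may therefore enlarge $S$ in all our statements.

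Let $\Pi$ be $\eta$-symplectic. Then $\Pi^\vee\cong\Pi\otimes\eta^{-1}$, so $\eta$ is algebraic, and
\begin{equation}\label{eq:resfactor}
\Res_{s=1}L^S(s,\Pi\times\Pi^\vee)=L^S(1,\Pi,\Sym^2\otimes\eta^{-1})\cdot\Res_{s=1}L^S(s,\Pi,\Lambda^2\otimes\eta^{-1}),
\end{equation}
all three numbers being finite and non-zero. Let $\Q(\Pi,\eta)$ be the field of rationality of the pair. We call $\sigma$ \emph{admissible} if ${}^\sigma\Pi$ is ${}^\sigma\eta$-symplectic. Every $\sigma$ which fixes $\Q(\Pi,\eta)$ is admissible, by strong multiplicity one. All $\sigma$ are admissible if $F$ is totally real \cite[Thm.~3.6.2]{GR} or, more generally, has a real place \cite{CCDR}.

\subsection{Totally real fields}\label{sect:real}
Let $F$ be totally real. For $v\mid\infty$, the restriction to $\C^\times$ of the Langlands parameter of $\Pi_v$ is
\begin{equation}\label{eq:param}
\bigoplus_{i=1}^N\,(z/|z|)^{2\mu_{i,v}+N+1-2i}\,z^{-w}.
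\end{equation}
The parameter is thus a sum of $n$ distinct irreducible two-dimensional representations, each of determinant $x\mapsto x^{-w}$. If $\Pi$ is $\eta$-symplectic, the parameter is symplectic with multiplier $\eta_v$, and so $\eta^{-1}\in\Theta^+$; see \cite[Thm.~5.3]{GaR}.

Let $F'/F$ be a quadratic extension which is totally real or totally imaginary. The base change $\Pi_{F'}$ is cuspidal unless $\Pi\cong\Pi\otimes\nu_{F'}$ \cite[Ch.~3]{AC}. In particular, \emph{it is cuspidal if $F'/F$ ramifies at a finite place where $\Pi$ is unramified.} It is cohomological by \eqref{eq:param}, with the same $w$.

\section{Whittaker and Shalika periods}\label{sect:periods}

Let $\varphi\mapsto W_\varphi$ be the realization of $\Pi$ in its $\psi$-Whittaker model $\W(\Pi)$. If $\Pi$ is $\eta$-symplectic, then by \cite[\S8]{JS2} the integral
$$S_\varphi(g)=\int_{\GL_n(F)\backslash\GL_n(\A)^1}\int_{M_n(F)\backslash M_n(\A)}\varphi\left(\mat1X01\mat h00hg\right)\psi^{-1}(\tr X)\,\eta^{-1}(\det h)\,dX\,dh$$
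realizes $\Pi$ in its Shalika model $\Sh(\Pi)$. This model is unique at every place \cite{CS}. An automorphism $\sigma$ acts on the finite parts of the two models by
$${}^\sigma W(g)=\sigma\big(W(t_u^{-1}g)\big),\qquad{}^\sigma\xi(g)=\sigma\big(\xi(m_u^{-1}g)\big),$$
where $t_u=\diag(u^{N-1},\dots,u,1)$ and $m_u=\diag(u1_n,1_n)$.

Let $\mathcal M\in\{\W,\Sh\}$ and $q\in\{b,t\}$. For each archimedean type, fix a generator $[\mathcal M]^q$ of the line $H^q(\mathcal M(\Pi_\infty)\otimes V_\mu)[\epsilon]$. Tensoring with it gives an isomorphism
$$\F^q_{\mathcal M}:\mathcal M(\Pi_f)\longrightarrow H^q(\Pi\otimes V_\mu)[\epsilon].$$
The actions of $\Aut(\C)$ define rational structures on both sides, and such structures are unique up to a scalar. Hence there are non-zero numbers $p^q_{\mathcal M}({}^\sigma\Pi,\epsilon)$ such that
\begin{equation}\label{eq:periods}
\sigma\left(\frac{\F^q_{\mathcal M}(\xi)}{p^q_{\mathcal M}(\Pi,\epsilon)}\right)=\frac{\F^q_{\mathcal M}({}^\sigma\xi)}{p^q_{\mathcal M}({}^\sigma\Pi,\epsilon)}\qquad\text{for all }\xi\in\mathcal M(\Pi_f).
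\end{equation}
For $\mathcal M=\Sh$ the period depends on the pair $(\Pi,\eta)$, and $\sigma$ is assumed to be admissible. This is the construction of \cite[Def./Prop.~3.3]{RS} and \cite[Def./Prop.~4.2.1]{GR}, which does not depend on the signature of $F$.

Fix any $\epsilon$, and let $\epsilon'$ be its product with $\prod_{v\text{ real}}{\rm sgn}\circ\det$. The periods in \eqref{eq:WS} are
$$p^t(\Pi)=p^t_\W(\Pi,\epsilon),\qquad\omega(\Pi)=p^t_\Sh(\Pi,\epsilon),\qquad p^b(\Pi^\vee)=p^b_\W(\Pi^\vee,\epsilon'),$$
where the last one is formed with $\psi^{-1}$.

\section{Three integral representations}\label{sect:int}

\subsection{The integrals of Jacquet and Shalika}
Let $\Phi^0_v$ be the characteristic function of the standard lattice if $v$ is finite, and the standard Gaussian otherwise. Let $\mathsf w$ be the permutation matrix which conjugates $\diag(a_1,\dots,a_n,b_1,\dots,b_n)$ to $\diag(a_1,b_1,\dots,a_n,b_n)$. For $W\in\W(\Pi_v)$, and $W'$ in the $\psi_v^{-1}$-Whittaker model of $\Pi_v^\vee$, put
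\begin{align*}
J_v(s,W)&=\iint W\left(\mathsf w\mat1X01\mat h00h\right)\psi_v^{-1}(\tr X)\,\Phi^0_v(e_nh)\,\eta_v^{-1}(\det h)\,|\det h|^s\,dX\,dh,\\
\Psi_v(s,W,W')&=\int_{U_N(F_v)\backslash G(F_v)}W(g)\,W'(g)\,\Phi_v^0(e_Ng)\,|\det g|^s\,dg .
\end{align*}
Here $h$ runs over $U_n(F_v)\backslash\GL_n(F_v)$, and $X$ over $M_n(F_v)$ modulo upper triangular matrices. Both integrals converge absolutely in a half-plane $\Re s>1-\delta$ with $\delta>0$.

Let $\varphi\in\Pi$ and $\varphi'\in\Pi^\vee$ have Whittaker functions $\otimes W_v$ and $\otimes W'_v$ which, outside $S$, are spherical with value $1$ at the identity. Taking residues of the global integrals in \cite[\S\S6--8]{JS2} and \cite[\S4]{JS1} gives
\begin{align}
S_\varphi(1)&=c_1\cdot\Res_{s=1}L^S(s,\Pi,\Lambda^2\otimes\eta^{-1})\prod_{v\in S}J_v(1,W_v),\label{eq:JS}\\
\int_{G(F)\backslash G(\A)^1}\varphi(g)\varphi'(g)\,dg&=c_2\cdot\Res_{s=1}L^S(s,\Pi\times\Pi^\vee)\prod_{v\in S}\Psi_v(1,W_v,W'_v),\label{eq:RS}
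\end{align}
with universal constants $c_1$ and $c_2$.

\subsection{Flicker's integral}\label{sect:flicker}
Let $E/F$ be a quadratic extension and $\Sigma$ a cuspidal representation of $G(\A_E)$. Let $\theta$ be a Hecke character of $F$ which has an extension $\tilde\theta$ to $E$ with $\Sigma\otimes\tilde\theta$ unitary. Whittaker functions are formed with an additive character of $E\backslash\A_E$ which is trivial on $\A$. For $\varphi\in\Sigma$ and $\Phi\in\mathscr S(\A^N)$, put
\begin{align*}
Z(s,\varphi,\Phi)&=\int_{G(F)\backslash G(\A)}\varphi(h)\,\theta(\det h)\,\|\det h\|^s\sum_{0\ne y\in F^N}\Phi(yh)\,dh,\\
Z_v(s,W,\Phi_v)&=\int_{U_N(F_v)\backslash G(F_v)}W(h)\,\Phi_v(e_Nh)\,\theta_v(\det h)\,|\det h|^s\,dh .
\end{align*}
The local integrals again converge absolutely in a half-plane $\Re s>1-\delta$. If $\Phi$ and its Fourier transform vanish at $0$, the global integral converges for all $s$ and is entire. For factorizable data which are unramified and normalized outside $S$,
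\begin{equation}\label{eq:flicker}
Z(s,\varphi,\Phi)=c_3\cdot L^S(s,\Sigma,\As\otimes\theta)\prod_{v\in S}Z_v(s,W_v,\Phi_v),
\end{equation}
with a universal constant $c_3$. See \cite{Fl,BP}, applied to $\Sigma\otimes\tilde\theta$.

\subsection{Rationality at the finite places}
The next lemma is the counterpart of Matringe's appendix to \cite{Gro}.

\begin{lem}\label{lem:local}
Let $v$ be finite, with residue field of order $q_v$. Let $I(s)=\int\phi\,|\det|^s$ be one of the integrals $J_v$, $\Psi_v$, $Z_v$. Then $\int(\sigma\circ\phi)\,|\det|^s$ is a rational function of $q_v^{-s}$, whose value at $s=1$ is $\sigma(I(1))$. In particular, $I(1)\in\Qb$ if $\phi$ has algebraic values.
\end{lem}

\begin{proof}
Use the Iwasawa decomposition. On the support of a Whittaker function, the quotients $|a_i/a_{i+1}|$ of the torus coordinates are bounded above. The Schwartz function bounds the last coordinate. In the case of $J_v$, the variable $a^{-1}Xa$ stays in a compact set, by the estimates in \cite[\S\S5, 7]{JS2}. Therefore $I(s)$ is a Laurent series in $q_v^{-s}$, and each coefficient is a finite sum of values of $\phi$ multiplied by rational volumes.

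By the asymptotic expansion of Whittaker functions, this series is a rational function. It is regular at $q_v^{-s}=q_v^{-1}$, by absolute convergence. Applying $\sigma$ to the coefficients commutes with evaluation at this rational point.
\end{proof}

\section{A rationality result for representations of symplectic type}\label{sect:A}

In this section $F$ is arbitrary and $\Pi$ is cohomological and $\eta$-symplectic.

\subsection{Archimedean periods}
By \eqref{eq:JS} and the non-vanishing of the Shalika integral, $J_\infty(1,\cdot)$ is a non-zero Shalika functional. It defines an isomorphism $j:\W(\Pi_\infty)\to\Sh(\Pi_\infty)$. Define $a(\Pi_\infty)\in\C^\times$ by $j([\W]^t)=a(\Pi_\infty)[\Sh]^t$.

Similarly, by \eqref{eq:RS}, $\Psi_\infty(1,\cdot,\cdot)$ is a non-degenerate invariant pairing. The induced pairing
$$H^t(\W(\Pi_\infty)\otimes V_\mu)\times H^b(\W(\Pi^\vee_\infty)\otimes V^\vee_\mu)\longrightarrow\C$$
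is perfect, by Poincar\'e duality \cite[Ch.~I]{BW}. It pairs the $\epsilon$-part with the $\epsilon'$-part, because $O(N)$ acts on the orientation of the space of real symmetric matrices by $\det^{N+1}=\det$. Let $a'(\Pi_\infty)\ne0$ be its value on our generators.

Let $W_f$ and $W'_f$ be as in \eqref{eq:RS} and fixed by $K_f$. Then \eqref{eq:RS} gives
\begin{equation}\label{eq:cup}
\int_{Y_G}\F^t_\W(W_f)\wedge\F^b_\W(W'_f)=r(K_f)\,c_4\,a'(\Pi_\infty)\,\Res_{s=1}L^S(s,\Pi\times\Pi^\vee)\prod_{v\in S_f}\Psi_v(1,W_v,W_v').
\end{equation}
Here $c_4$ is universal, and $r(K_f)\in\Q^\times$ depends only on $K_f$: it comes from the volume of $K_f$ and the index of a group of units. We define
$$P^t(\Pi_\infty):=\big(c_1\,a(\Pi_\infty)\big)^{-1},\qquad P^b(\Pi_\infty):=\big(c_4\,a'(\Pi_\infty)\,P^t(\Pi_\infty)\big)^{-1}.$$

\subsection{Rationality of the residue and of the value at $s=1$}
By \S\ref{sect:L}, the following statement implies Thm.~\ref{thm:A}.

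\begin{thm}
For every admissible $\sigma\in\Aut(\C)$,
\begin{align*}
\sigma\left(\frac{\Res_{s=1}L^S(s,\Pi,\Lambda^2\otimes\eta^{-1})}{P^t(\Pi)\,P^t(\Pi_\infty)}\right)&=\frac{\Res_{s=1}L^S(s,{}^\sigma\Pi,\Lambda^2\otimes{}^\sigma\eta^{-1})}{P^t({}^\sigma\Pi)\,P^t({}^\sigma\Pi_\infty)},\\
\sigma\left(\frac{L^S(1,\Pi,\Sym^2\otimes\eta^{-1})}{P^b(\Pi)\,P^b(\Pi_\infty)}\right)&=\frac{L^S(1,{}^\sigma\Pi,\Sym^2\otimes{}^\sigma\eta^{-1})}{P^b({}^\sigma\Pi)\,P^b({}^\sigma\Pi_\infty)}.
\end{align*}
\end{thm}

\begin{proof}
We first compute the effect of $\sigma$ on $J_v$ for finite $v$. We have $\mathsf w^{-1}t_u\mathsf w=\diag(uz,z)$, where $z=\diag(u^{2n-2},\dots,u^2,1)$. Moreover,
$$\mat{uz}00z\mat1X01\mat h00h=\mat1{uzXz^{-1}}01\mat{zh}00{zh}m_u .$$
Apply Lem.~\ref{lem:local}, use $\sigma(W(g))={}^\sigma W(t_ug)$, and take $uzXz^{-1}$ and $zh$ as new variables. Since $e_nz=e_n$ and $\det z=u^{n(n-1)}$, we obtain
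\begin{equation}\label{eq:sigmaJ}
\sigma\big(J_v(1,W)\big)={}^\sigma\eta_v(u)^{n(n-1)}\,J_v(1,m_u\cdot{}^\sigma W),
\end{equation}
where $m_u$ acts by right translation.

By \eqref{eq:JS}, there is an isomorphism $\kappa_\Pi:\W(\Pi_f)\to\Sh(\Pi_f)$ such that $S_\varphi=j(W_\infty)\otimes\kappa_\Pi(W_f)$ whenever $W_\varphi=W_\infty\otimes W_f$. For $W_f$ as in \eqref{eq:JS}, it satisfies
\begin{equation}\label{eq:kappa}
\kappa_\Pi(W_f)(1)=c_1\,\Res_{s=1}L^S(s,\Pi,\Lambda^2\otimes\eta^{-1})\prod_{v\in S_f}J_v(1,W_v).
\end{equation}
After enlarging $S$, we may choose $W_f$ so that this number is non-zero.

By construction $\F^t_\W=a(\Pi_\infty)\,\F^t_\Sh\circ\kappa_\Pi$. So \eqref{eq:periods} shows that the maps $a(\Pi_\infty)\,\omega(\Pi)\,p^t(\Pi)^{-1}\kappa_\Pi$ commute with $\sigma$. Evaluating the resulting identity of Shalika functions at $m_u$ gives
$$\sigma\left(\frac{a(\Pi_\infty)\,\omega(\Pi)}{p^t(\Pi)}\,\kappa_\Pi(W_f)(1)\right)=\frac{a({}^\sigma\Pi_\infty)\,\omega({}^\sigma\Pi)}{p^t({}^\sigma\Pi)}\,\kappa_{{}^\sigma\Pi}(m_u\cdot{}^\sigma W_f)(1).$$
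Outside $S$, the function $m_u\cdot{}^\sigma W_f$ is still spherical and normalized. We insert \eqref{eq:kappa} on both sides and cancel the local integrals by \eqref{eq:sigmaJ}. By \eqref{eq:gauss}, the remaining factor ${}^\sigma\eta(u)^{n(n-1)}$ is accounted for by $\G(\eta)^{n(n-1)}$. This proves the first formula.

For the second, choose $W_f$ and $W'_f$ so that \eqref{eq:cup} is non-zero. Lem.~\ref{lem:local} and the substitution $g\mapsto t_u^{-1}g$ give $\sigma(\Psi_v(1,W_v,W'_v))=\Psi_v(1,{}^\sigma W_v,{}^\sigma W'_v)$. Cup product and integration over $Y_G$ commute with $\sigma$. Hence \eqref{eq:periods} and \eqref{eq:cup} show, as in \cite{GHL,BR,Gro}, that
$$\frac{\Res_{s=1}L^S(s,\Pi\times\Pi^\vee)}{p^t(\Pi)\,p^b(\Pi^\vee)\,P^t(\Pi_\infty)\,P^b(\Pi_\infty)}$$
is equivariant. Since $p^t(\Pi)p^b(\Pi^\vee)=P^t(\Pi)P^b(\Pi)$, it remains to divide by the first formula and to use \eqref{eq:resfactor}.
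\end{proof}

\section{An algebraic Eisenstein class}\label{sect:eis}

From now on $F$ is totally real of degree $d$, and $D=dN$. The construction below is that of \cite{BCG}, and the characterization of the class by trace operators is that of the topological polylogarithm \cite{BKL}. Integration over the torus of units appears, for $\GL_2$, in \cite{Gra}. We include a proof because we need to evaluate the class along a section on which it has a pole.

\subsection{The Mathai--Quillen form}\label{sect:MQ}
Put $X=G_\infty^\circ/K_\infty^\circ$ and $X_0=X/Z_\infty^\circ$. Let $X^1\subset X$ be defined by $\prod_v\det h_v=1$. Identify $F^N\otimes\R=\prod_{v\mid\infty}\R^N$ with $\R^D$, using column vectors. Then
$$\mathbb V=(G_\infty^\circ/Z_\infty^\circ\times\R^D)/K_\infty^\circ$$
is an oriented Euclidean vector bundle on $X_0$ with an invariant connection $\nabla$. Its Mathai--Quillen form \cite{MQ} is a closed invariant $D$-form $\Upsilon=\bigwedge_v\Upsilon_v$ on $\mathbb V$ with fibre integral $1$. In fibre coordinates $y$,
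$$\Upsilon_v=e^{-\pi|y_v|^2}\big(\nabla y_{v,1}\wedge\dots\wedge\nabla y_{v,N}+\cdots\big).$$
The omitted terms are products of curvature forms with fewer than $N$ of the $\nabla y_{v,i}$. The group $O(N)$ acts on $\Upsilon_v$ through $\det$.

Forms on $\mathbb V$ are pulled back to $X\times\R^D$ along $(h,x)\mapsto[h,h^{-1}x]$, without change of notation. Along a constant section $x$ we have $\nabla y=-Ay$, where $A$ is the symmetric part of $h^{-1}dh$. Hence $x^*\Upsilon=\bigwedge_v\phi^{\rm MQ}(h_v^{-1}x_v)$, where
\begin{equation}\label{eq:MQ}
\phi^{\rm MQ}(y)=e^{-\pi|y|^2}\Big(\bigwedge_{i=1}^N\sum_{k=1}^NA_{ik}\,y_k\ +\ \text{terms of degree $<N$ in $y$}\Big).
\end{equation}
Here the $A_{ik}$ are regarded as linear forms on the space $\mathfrak p$ of real symmetric matrices.

For $r\in\R$, let $\Upsilon_r$ be the pull-back of $\Upsilon$ under fibrewise multiplication by $r$. Let $\lambda_r$ be its contraction with the radial vector field. These forms are smooth in $r$, and
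$$\lambda_0=0,\qquad d\lambda_r=r\,\partial_r\Upsilon_r .$$
Under the identification $\R_{>0}\times X^1\to X$, $(r,h)\mapsto r^{-1}h$, we have
\begin{equation}\label{eq:split}
\Upsilon=\Upsilon_r+\frac{dr}r\wedge\lambda_r .
\end{equation}
The $(D-1)$-form $\beta=\int_0^\infty\lambda_r\,dr/r$ is defined off the zero section of $\mathbb V$. It has integral $1$ over every sphere around the origin of a fibre.

\subsection{Periods of the Eisenstein form}
Let $\Gamma\subset G(F)\cap G_\infty^\circ$ be a neat arithmetic group whose central elements are totally positive. Then $Y=\Gamma\backslash X^1$ and $Y_0=\Gamma\backslash X_0$ are oriented manifolds. By the unit theorem, $Y\to Y_0$ is a principal bundle under a compact torus of dimension $d-1$.

Let $\Lat\subset F^N$ be a $\Gamma$-stable lattice and $c\ge1$ an integer. Let $f:c^{-1}\Lat/\Lat\to\Qb$ be a $\Gamma$-invariant function \emph{whose values sum to zero}. We do not assume $f(0)=0$. Write ${\rm t}_\xi$ for the translation $x\mapsto x+\xi$, and put
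$$\Xi_r=\sum_{\xi\in c^{-1}\Lat}f(\xi)\,{\rm t}_\xi^*\lambda_r,\qquad
\Eis(f)=\int_0^\infty\sum_{\xi\in c^{-1}\Lat}f(\xi)\,\xi^*\lambda_r\ \frac{dr}r .$$
By Poisson summation, $\Xi_r$ and $\sum f(\xi){\rm t}_\xi^*\Upsilon_r$ decay rapidly as $r\to0$, locally uniformly with all derivatives. Indeed, their constant Fourier coefficients vanish by the condition on $f$. The term $\xi=0$ in $\Eis(f)$ is zero. So $\Eis(f)$ is a smooth $(D-1)$-form on $Y$. Splitting the integral at $r=1$ and applying Poisson summation for $r<1$ shows that it has moderate growth.

Let $\Eis_0(f)$ be the integral of $\Eis(f)$ along the fibres of $Y\to Y_0$. It has degree $d(N-1)$.

\begin{prop}\label{prop:eis}
If $d\geq2$, then $\Eis_0(f)$ is closed and its class lies in $H^{d(N-1)}(Y_0,\Qb)$.
\end{prop}

\begin{proof}
It suffices to show that $\int_{M_0}\Eis_0(f)\in\Qb$ for every smooth map $M_0\to Y_0$ from a closed oriented manifold of dimension $d(N-1)$. Indeed, the integrals over the boundaries of shrinking discs then vary continuously in $\Qb$, so they vanish and the form is closed. Moreover, such $M_0$ span the rational homology, by Thom's theorem.

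Put $M=M_0\times_{Y_0}Y$, a closed oriented manifold of dimension $D-1$. We must show that $\int_M\Eis(f)\in\Qb$. Let $\T\to M$ be the pull-back of the torus bundle $\Gamma\backslash(X^1\times\R^D/\Lat)$. Let $\T^*$ be the complement of its $c$-torsion $\T[c]$. On $\T^*$ consider
$$\Xi=\int_0^\infty\Xi_r\,\frac{dr}r .$$
This form is closed, because $\sum f(\xi){\rm t}_\xi^*\Upsilon_r$ tends to $0$ on $\T^*$ both as $r\to0$ and as $r\to\infty$. Near the torsion point $-\xi$, the difference $\Xi-f(\xi){\rm t}_\xi^*\beta$ extends smoothly. For $\xi=0$, this extension restricts to $\Eis(f)$ on the zero section.

\emph{The class of $\Xi$ is algebraic.} We have the exact sequence
$$0\longrightarrow H^{D-1}(\T)\longrightarrow H^{D-1}(\T^*)\stackrel{\rm res}\longrightarrow H^0(\T[c]).$$
By the local description, ${\rm res}[\Xi]$ is the function $\xi\mapsto f(-\xi)$, which is algebraic.

Fix an integer $a>1$ with $a\equiv1\bmod c$. Restriction to $\T\setminus\T[ac]$, followed by the trace along multiplication by $a$, defines an endomorphism $[a]_*$ of $H^{D-1}(\T^*,\Q)$. The map $(\ell,\xi)\mapsto\ell+a\xi$, with $\ell$ running over representatives of $\Lat/a\Lat$, is a bijection onto $c^{-1}\Lat$, and $f(\ell+a\xi)=f(\xi)$. This gives $[a]_*\Xi_r=\Xi_{r/a}$, and hence $[a]_*[\Xi]=[\Xi]$.

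By the Leray spectral sequence, the eigenvalues of $[a]^*$ on $H^{D-1}(\T)$ are powers $a^k$ with $k\le D-1$. As $[a]_*[a]^*=a^D$, the operator $[a]_*$ has no non-zero fixed vector there. So ${\rm res}$ is injective on $\ker([a]_*-1)$. This kernel and ${\rm res}$ are defined over $\Q$, whence $[\Xi]\in H^{D-1}(\T^*,\Qb)$.

\emph{Passage to the zero section.} The bundle $\mathbb V$ descends to $Y_0$, and its rank $D$ exceeds $\dim M_0$. It therefore has a nowhere vanishing section $s_0$ over $M_0$. Let $s$ be the pull-back of $s_0$ to $M$. For small $\varepsilon>0$, the multiples $\varepsilon s$ define homotopic sections of $\T^*\to M$. Thus $\int_M(\varepsilon s)^*\Xi$ is an algebraic number independent of $\varepsilon$.

The form $(\varepsilon s)^*\beta$ is pulled back from $M_0$. Its degree $dN-1$ exceeds $\dim M_0=dN-d$, because $d\ge2$, so it vanishes. Therefore
$$\int_M(\varepsilon s)^*\Xi=\int_M(\varepsilon s)^*\big(\Xi-f(0)\beta\big),$$
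and the right hand side tends to $\int_M\Eis(f)$ as $\varepsilon\to0$.
\end{proof}

\section{A rationality result for the Asai $L$-function}\label{sect:asai}

Let $\Pi$ be cohomological and cuspidal. Let $E/F$ be a totally imaginary quadratic extension such that $\Sigma=\Pi_E$ is cuspidal, and let $\theta\in\Theta^+$. Then \S\ref{sect:flicker} applies. The identity \eqref{eq:factor} follows by comparing Satake parameters.

The coefficient module of $\Sigma$ is $\V=\bigotimes_v\V_v$. Here $\V_v=V_{\mu_v}\otimes V_{\mu_v}$, with $g\in\GL_N(\C)$ acting through $(g,\bar g)$. Since $V_{\mu_v}\cong V_{\mu_v}^\vee\otimes\det^w$, there is a non-zero rational linear form $T_v:\V_v\to\C$ with
$$T_v(he)=\det(h)^w\,T_v(e)\qquad\text{for }h\in\GL_N(\R).$$

The Fourier transform $\Phi\mapsto\widehat\Phi$ is taken with respect to the standard additive character and the self-dual measure. It sends functions of column vectors to functions of row vectors.

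\subsection{The archimedean integral}
Let $\mathcal H^k$ be the $O(N)$-module of harmonic polynomials of degree $k$ on $\R^N$, and put $\mathcal H=\mathcal H^N\cdot e^{-\pi|y|^2}$. We use the following case of \cite[Thm.~2.1]{LS}. Recall that $N$ is even.

\begin{thm}[Lin--She]\label{thm:LS}
Let $\mu_1\geq\dots\geq\mu_N$ be integers and $d_i=2\mu_i+N+1-2i$. Let $\pi$ be the representation of $\GL_N(\C)$ unitarily induced from the characters $(z/|z|)^{d_i}$, and let $\tau$ be its minimal $U(N)$-type. Then $\tau$ contains $\mathcal H^N$ exactly once, and no $\mathcal H^k$ with $k<N$. There are a Whittaker function $W\in\tau$, a function $\Phi\in\mathcal H$ and a number $c>0$ such that, for $\Re s>0$,
$$\int_{U_N(\R)\backslash\GL_N(\R)}W(h)\,\Phi(c\,e_Nh)\,|\det h|^s\,dh=\Gamma_\R(s+1)^N\prod_{i<k}\Gamma_\C\Big(s+\frac{d_i-d_k}2\Big).$$
\end{thm}

The additive character in \cite{LS} is $e^{2\pi i\,{\rm Im}\,z}$. Replacing it by another non-trivial character of $\C/\R$, or replacing $c$ by $1$, multiplies the integral by a nowhere vanishing function of $s$.

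Fix $v\mid\infty$, and let $\mathfrak p'\supset\mathfrak p$ be the space of Hermitian matrices. The bottom degree for $\Sigma_v$ is $b'=N(N-1)/2$. Write a generator of the cohomology in this degree as
$$\sum_iW_i\otimes x_i,\qquad W_i\in\W(\Sigma_v)\text{ linearly independent},\quad x_i\in\Lambda^{b'}(\mathfrak p'_\C)^*\otimes\V_v .$$
Fix a volume form ${\rm vol}$ on $\mathfrak p$, which has dimension $b'+N$. For $x\in\Lambda^{b'}(\mathfrak p'_\C)^*\otimes\V_v$, define a Schwartz function $\Phi_x$ on $\R^N$ by
\begin{equation}\label{eq:Phix}
T_v(x)|_{\mathfrak p}\wedge\phi^{\rm MQ}(y)=\Phi_x(y)\cdot{\rm vol}.
\end{equation}

\begin{prop}\label{prop:arch}
All $\Phi_{x_i}$ lie in $\mathcal H$, and $z_v:=\sum_iZ_v(1,W_i,\widehat\Phi_{x_i})$ is non-zero.
\end{prop}

\begin{proof}
Twist $\Sigma_v$ by $\det^w$ and $\V_v$ by $\det^{-w}$. This absorbs $\theta_v$ into the Whittaker function. By \eqref{eq:param}, it turns $\Sigma_v$ into the representation $\pi$ of Thm.~\ref{thm:LS}, with $\mu=\mu_v$. It turns $\V_v$ into $V_\mu^\vee\otimes V_\mu$, and $T_v$ into a non-zero multiple of the contraction, which is $\GL_N(\R)$-invariant.

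Let $e\in V_\mu$ be a highest weight vector and $e^*\in V^\vee_\mu$ the dual lowest weight vector. Then
$$x_0=\Big(\bigwedge_{i<k}A_{ik}\Big)\otimes e^*\otimes e$$
is a lowest weight vector for $U(N)$, of weight $-(d_1,\dots,d_N)$. So it generates a copy of $\tau^\vee$. The cohomology in degree $b'$ is one-dimensional, and it equals the space of cochains by \cite[II, Prop.~3.1]{BW}. Hence our generator is a non-zero multiple of the canonical element of $\tau\otimes\tau^\vee$.

The group $O(N)$ acts through $\det$ on both $\phi^{\rm MQ}$ and ${\rm vol}$. Thus $x\mapsto\Phi_x$ is an $O(N)$-equivariant map from $\tau^\vee$ to the polynomials of degree at most $N$ times the Gaussian. These polynomials are the sum of $\mathcal H^N$ and of copies of $\mathcal H^k$ with $k<N$. As $\tau^\vee\cong\tau$ over $O(N)$, Thm.~\ref{thm:LS} shows that the image lies in $\mathcal H$. The map is non-zero: by \eqref{eq:MQ}, the polynomial part of $\Phi_{x_0}$ has as its leading term a non-zero multiple of $y_1\cdots y_N$.

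The Fourier transform acts on $\mathcal H$ by a non-zero scalar. It follows that $\sum_iW_i\otimes\widehat\Phi_{x_i}$ spans the line $(\tau\otimes\mathcal H)^{O(N)}$. The functional $Z_v(1,\cdot,\cdot)$ on $\tau\otimes\mathcal H$ is $O(N)$-invariant, and it is non-zero by Thm.~\ref{thm:LS}. Hence it is non-zero on this line.
\end{proof}

Observe that $z_v$ is the same for all $\theta\in\Theta^+$.

\subsection{Rationality of the Asai $L$-function at $s=1$}

\begin{thm}\label{thm:asai}
For every $\theta\in\Theta^+$, the function $L^S(s,\Pi_E,\As\otimes\theta)$ is holomorphic and non-zero at $s=1$. If $F\ne\Q$, the class of its value in $\C^\times/\Qb^\times$ does not depend on $\theta$.
\end{thm}

\begin{proof}
\emph{Choice of data.} We may assume that $S_f\neq\emptyset$. Let $v\in S_f$. By the theorem of Gelfand and Kazhdan, the restrictions of the $W\in\W(\Sigma_v)$ to the mirabolic subgroup include all smooth Whittaker functions on that group with compact support modulo $U_N$. As in \cite{Fl}, it follows that $Z_v(1,W_v,\Phi'_v)\ne0$ for some $W_v$ and for the characteristic function $\Phi'_v$ of a small neighbourhood of $e_N$. The functions with algebraic values span $\W(\Sigma_v)$, so we may take $W_v$ to be one of them. Then $Z_v(1,W_v,\Phi'_v)\in\Qb^\times$ by Lem.~\ref{lem:local}.

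Outside $S$ take the normalized unramified data. We obtain $W_f$ and $\Phi'_f$ with algebraic values and with $\Phi'_f(0)=0$. Define $\Phi_f$ by $\widehat\Phi_f=\Phi'_f$. It has algebraic values and integral zero.

Form the product over $v\mid\infty$ of the local generators, and denote it again by $\sum_iW_i\otimes x_i$. Let $p^b(\Sigma)$ be the corresponding Whittaker period over $E$, as in \S\ref{sect:periods}. Let $\varphi_i\in\Sigma$ have Whittaker function $W_i\otimes W_f$, and put
$$\Phi_i=\Phi_{x_i}\otimes\Phi_f,\qquad I(s)=\sum_iZ(s,\varphi_i,\widehat\Phi_i).$$
By Prop.~\ref{prop:arch}, both $\Phi_i$ and $\widehat\Phi_i$ vanish at $0$, so $I(s)$ is entire. By \eqref{eq:flicker} and Prop.~\ref{prop:arch}, $I(s)$ is the product of $L^S(s,\Sigma,\As\otimes\theta)$ with a function which is holomorphic and non-zero at $s=1$. So the $L$-function is holomorphic at $s=1$. It is non-zero there by \eqref{eq:factor} and \S\ref{sect:L}. Moreover,
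\begin{equation}\label{eq:I1}
I(1)\ \sim_{\Qb}\ c_3\cdot L^S(1,\Sigma,\As\otimes\theta)\prod_{v\mid\infty}z_v .
\end{equation}

\emph{Cohomological interpretation.} Now let $d\geq2$. Poisson summation gives
$$I(1)=\sum_i\int_{G(F)\backslash G(\A)}\varphi_i(h)\,\theta(\det h)\sum_{\xi\in F^N}\Phi_i(h^{-1}\xi)\,dh .$$
Choose $K_f$ fixing all the data, and write $G(F)\backslash G(\A)/K_f$ as a finite disjoint union of sets $(\Gamma_k\backslash G_\infty^\circ)\,h_k$ with $h_k\in G(\A_f)$. If $K_f$ is small enough, the groups $\Gamma_k$ and the functions $f_k(\xi)=\Phi_f(h_k^{-1}\xi)$ satisfy the assumptions of \S\ref{sect:eis}. For the total positivity of central elements this uses Chevalley's theorem on congruence subgroups of units.

The cocycle $p^b(\Sigma)^{-1}\sum_i\varphi_i\otimes x_i$ is a rapidly decreasing $\V$-valued form on the locally symmetric space of $\GL_N/E$. By \eqref{eq:periods}, its class in compactly supported cohomology is fixed by $\Aut(\C/\Qb)$. By \S\ref{sect:coh}, it therefore differs from a closed, compactly supported form with algebraic class by the differential of a rapidly decreasing form.

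Pull this cocycle back to $\Gamma_k\backslash X_0$ along the proper map $h\mapsto hh_k$, and apply $T=\otimes_vT_v$. The form $T$ is defined over $\Qb$, and it is $\Gamma_k$-invariant since $N_{F/\Q}(\det\gamma)=1$ for $\gamma\in\Gamma_k$. We obtain a closed scalar form $\alpha_k$ of degree $db'$ which inherits the property just stated. Since $\theta_v(x)=x^w$, it is given in a left invariant frame by
$$\alpha_k(h)=p^b(\Sigma)^{-1}\sum_i\varphi_i(hh_k)\,\theta_\infty(\det h)\,T(x_i)|_{\mathfrak p^d}.$$

By \eqref{eq:Phix}, there is a universal constant $c_5$ such that
$$\frac{I(1)}{p^b(\Sigma)}=c_5\,{\rm vol}(K_f)\sum_k\theta(\det h_k)\int_{\Gamma_k\backslash X}\alpha_k\wedge\sum_{\xi\in F^N}f_k(\xi)\,\xi^*\Upsilon .$$
Insert \eqref{eq:split}. The term $\Upsilon_r$ does not contribute, because $\alpha_k\wedge\xi^*\Upsilon_r$ has top degree and does not involve $dr$. So, up to sign, the $k$-th integral is
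$$\int_{\Gamma_k\backslash X^1}\alpha_k\wedge\Eis(f_k)=\pm\int_{\Gamma_k\backslash X_0}\alpha_k\wedge\Eis_0(f_k).$$

By Prop.~\ref{prop:eis}, the form $\Eis_0(f_k)$ is closed with algebraic class, and it has moderate growth. By Stokes' theorem we may thus replace $\alpha_k$ by a compactly supported form with algebraic class. The integral is then the Poincar\'e pairing of two algebraic classes. Since also $\theta(\det h_k)\in\Qb$, we get $I(1)\in c_5\,p^b(\Sigma)\,\Qb$. With \eqref{eq:I1} this yields
$$L^S(1,\Sigma,\As\otimes\theta)\ \sim_{\Qb}\ c_3^{-1}c_5\,p^b(\Sigma)\prod_{v\mid\infty}z_v^{-1},$$
and the right hand side does not involve $\theta$.
\end{proof}

\section{A rationality result for the twisted exterior and symmetric square $L$-functions}

\subsection{Separating the two factors}
Let $\Pi$ be cohomological and cuspidal over the totally real field $F$. We call an odd prime $p$ \emph{large} if it is unramified in $F$, and if $\Pi$ and the characters already chosen are unramified above $p$. For such $p$ and $E=F(\sqrt{-p})$, the base change $\Pi_E$ is cuspidal by \S\ref{sect:real}.

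For $\theta\in\Theta^+$, neither factor on the right of \eqref{eq:factor} has a zero at $s=1$, and their product is holomorphic there by Thm.~\ref{thm:asai}. So both are holomorphic and non-zero. As $\Theta^-=\Theta^+\nu_E$, we may define
$$\ell^\pm_\Pi(\theta):=\text{the class of }L^S(1,\Pi,R^\pm\otimes\theta)\text{ in }\C^\times/\Qb^\times,\qquad\theta\in\Theta^\pm .$$
These classes do not depend on $S$. We write the group $\C^\times/\Qb^\times$ additively. It is \emph{torsion-free}.

If $F'/F$ is a totally real quadratic extension and $\Pi_{F'}$ is cuspidal, then comparing Euler factors gives
\begin{equation}\label{eq:bc}
\ell^\pm_{\Pi_{F'}}(\theta\circ N_{F'/F})=\ell^\pm_\Pi(\theta)+\ell^\pm_\Pi(\theta\nu_{F'}).
\end{equation}
We can now prove Thm.~\ref{thm:B}, which reads as follows.

\begin{thm}\label{thm:twist}
Let $\chi$ be a Hecke character of order $2^k$ with $\chi_\infty=1$. Then $\ell_\Pi^\pm(\theta\chi)=\ell_\Pi^\pm(\theta)$ for all $\theta\in\Theta^\pm$.
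\end{thm}

\begin{proof}
We first treat all pairs $(F,\Pi)$ with $F\neq\Q$, by induction on $k\geq1$.

\emph{Step 1: $k=1$.} Let $\nu_1$ be the character of $E_1=F(\sqrt{-p})$ for a large prime $p$, and put $\nu_2=\nu_1\chi$. This quadratic character is odd at every real place and ramified above $p$. So it belongs to a totally imaginary extension $E_2$, and both $\Pi_{E_1}$ and $\Pi_{E_2}$ are cuspidal. For $\theta\in\Theta^+$, apply Thm.~\ref{thm:asai} to $\theta$ and $\theta\chi$, over $E_1$ and over $E_2$. By \eqref{eq:factor},
\begin{align*}
\ell^+_\Pi(\theta)+\ell^-_\Pi(\theta\nu_1)&=\ell^+_\Pi(\theta\chi)+\ell^-_\Pi(\theta\nu_2),\\
\ell^+_\Pi(\theta)+\ell^-_\Pi(\theta\nu_2)&=\ell^+_\Pi(\theta\chi)+\ell^-_\Pi(\theta\nu_1).
\end{align*}
The sum of these equations gives $2\ell^+_\Pi(\theta)=2\ell^+_\Pi(\theta\chi)$. Their difference gives $2\ell^-_\Pi(\theta\nu_1)=2\ell^-_\Pi(\theta\nu_1\chi)$. We may divide by $2$, and $\theta\nu_1$ runs through $\Theta^-$.

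\emph{Step 2: $k\ge2$.} Let $F'$ be the totally real quadratic extension cut out by $\chi^{2^{k-1}}$. Suppose first that $\Pi_{F'}$ is cuspidal. The character $\chi\circ N_{F'/F}$ has order $2^{k-1}$. So Step~1, \eqref{eq:bc} and the induction hypothesis over $F'$ give
$$2\ell_\Pi^\pm(\theta\chi)=\ell^\pm_{\Pi_{F'}}(\theta\chi\circ N_{F'/F})=\ell^\pm_{\Pi_{F'}}(\theta\circ N_{F'/F})=2\ell^\pm_\Pi(\theta).$$

In general, choose a large prime $p\equiv1\bmod 2^{k+1}$. A Dirichlet character modulo $p$ of order $2^k$ is even. Let $\chi_1$ be its composition with $N_{F/\Q}$, and put $\chi_2=\chi\chi_1^{-1}$. The $2^{k-1}$-th powers of $\chi_1$ and $\chi_2$ are ramified above $p$. Hence both characters have order $2^k$ and fall under the case just treated. Twisting by them in turn proves the claim for $\chi$.

\emph{Step 3: $F=\Q$.} Put $g(\theta)=\ell^\pm_\Pi(\theta\chi)-\ell^\pm_\Pi(\theta)$. Let $\nu_1$ and $\nu_2$ be the characters of $\Q(\sqrt{p_1})$ and $\Q(\sqrt{p_2})$, for distinct large primes $p_1,p_2$. The theorem over real quadratic fields and \eqref{eq:bc} give
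$$g(\theta\nu)=-g(\theta)\qquad\text{for all }\theta\in\Theta^\pm\text{ and }\nu\in\{\nu_1,\nu_2,\nu_1\nu_2\}.$$
Thus $g(\theta\nu_1\nu_2)$ equals both $g(\theta)$ and $-g(\theta)$, and so $g=0$.
\end{proof}

\subsection{Artin twists and base change}

\begin{cor}\label{cor:artin}
Let $F''/F$ be a totally real Galois extension of $2$-power degree such that $\Pi_{F''}$ is cuspidal. For every complex representation $\rho$ of ${\rm Gal}(F''/F)$ and every $\theta\in\Theta^\pm$,
$$L^S(1,\Pi,R^\pm\otimes\theta\otimes\rho)\ \sim_{\Qb}\ L^S(1,\Pi,R^\pm\otimes\theta)^{\dim\rho}.$$
\end{cor}

\begin{proof}
We may assume that $\rho$ is irreducible. As a representation of a $2$-group, it is induced from a character $\chi$ of ${\rm Gal}(F''/F')$, where $F'/F$ is a tower of quadratic extensions of total degree $\dim\rho$. The base change of $\Pi$ to each field in the tower is cuspidal.

The left hand side has class $\ell^\pm_{\Pi_{F'}}((\theta\circ N_{F'/F})\chi)$. By Thm.~\ref{thm:twist} over $F'$, we may omit $\chi$. By \eqref{eq:bc} and Thm.~\ref{thm:twist}, each step of the tower doubles the class. So the result is $\dim\rho\cdot\ell^\pm_\Pi(\theta)$.
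\end{proof}

\begin{thebibliography}{CCDR}
\small

\bibitem[AC]{AC} J. Arthur, L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton, 1989.

\bibitem[BR]{BR} B. Balasubramanyam, A. Raghuram, Special values of adjoint $L$-functions and congruences for automorphic forms on $\GL(n)$ over a number field, \emph{Amer. J. Math.} 139 (2017).

\bibitem[BKL]{BKL} A. Beilinson, G. Kings, A. Levin, Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields, \emph{Math. Ann.} 371 (2018).

\bibitem[BCG]{BCG} N. Bergeron, P. Charollois, L. Garc\'ia, Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$, \emph{Jpn. J. Math.} 15 (2020).

\bibitem[BP]{BP} R. Beuzart-Plessis, Archimedean theory and $\epsilon$-factors for the Asai Rankin--Selberg integrals, arXiv:1812.00053.

\bibitem[Bl]{Bl} D. Blasius, Period relations and critical values of $L$-functions, \emph{Pacific J. Math.} 181 (1997).

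\bibitem[Bo]{Bo} A. Borel, Stable real cohomology of arithmetic groups II, in: \emph{Manifolds and Lie groups}, Progr. Math. 14, Birkh\"auser, 1981.

\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[CCDR]{CCDR} G. Castellano, S.-Y. Chen, N. Darshan, A. Raghuram, Betti--Whittaker periods under duality: variations and applications, arXiv:2607.17617.

\bibitem[CS]{CS} F. Chen, B. Sun, Uniqueness of twisted linear periods and twisted Shalika periods, \emph{Sci. China Math.} 63 (2020).

\bibitem[Cl]{Cl} L. Clozel, Motifs et formes automorphes: applications du principe de fonctorialit\'e, in: \emph{Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990.

\bibitem[Fl]{Fl} Y. Flicker, Twisted tensors and Euler products, \emph{Bull. Soc. Math. France} 116 (1988).

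\bibitem[GaR]{GaR} W. T. Gan, A. Raghuram, Arithmeticity for periods of automorphic forms, in: \emph{Automorphic representations and $L$-functions}, Tata Inst. Fund. Res., 2013.

\bibitem[Gh]{Gh} E. Ghate, Critical values of the twisted tensor $L$-function in the imaginary quadratic case, \emph{Duke Math. J.} 96 (1999).

\bibitem[Gra]{Gra} P. Graf, Polylogarithms for $\GL_2$ over totally real fields, preprint, 2016.

\bibitem[Gro]{Gro} H. Grobner, A rationality result for the exterior and the symmetric square $L$-function (with an appendix by N. Matringe), arXiv:1412.8082.

\bibitem[GHL]{GHL} H. Grobner, M. Harris, E. Lapid, Whittaker rational structures and special values of the Asai $L$-function, arXiv:1408.1840.

\bibitem[GL]{GL} H. Grobner, J. Lin, Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture, arXiv:1705.07701.

\bibitem[GR]{GR} H. Grobner, A. Raghuram, On the arithmetic of Shalika models and the critical values of $L$-functions for $\GL_{2n}$ (with an appendix by W. T. Gan), \emph{Amer. J. Math.} 136 (2014).

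\bibitem[JS1]{JS1} H. Jacquet, J. Shalika, On Euler products and the classification of automorphic representations I, \emph{Amer. J. Math.} 103 (1981).

\bibitem[JS2]{JS2} H. Jacquet, J. Shalika, Exterior square $L$-functions, in: \emph{Automorphic forms, Shimura varieties, and $L$-functions II}, Academic Press, 1990.

\bibitem[JLST]{JLST} D. Jiang, D. Liu, B. Sun, F. Tian, On the Blasius--Deligne conjecture for the standard $L$-functions of symplectic type, arXiv:2509.00434.

\bibitem[JST]{JST} D. Jiang, B. Sun, F. Tian, Period relations for standard $L$-functions of symplectic type, arXiv:1909.03476.

\bibitem[LS]{LS} B. Lin, D. She, Archimedean Asai zeta integrals and cohomological test vectors, arXiv:2610.38191.

\bibitem[MQ]{MQ} V. Mathai, D. Quillen, Superconnections, Thom classes, and equivariant differential forms, \emph{Topology} 25 (1986).

\bibitem[RY]{RY} M. Radziwi\l\l, L. Yang, Non-vanishing of twists of $\GL_4(\A_\Q)$ $L$-functions, preprint, 2023.

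\bibitem[Ra]{Ra} A. Raghuram, Comparison results for certain periods of cusp forms on $\GL(2n)$ over a totally real number field, arXiv:1304.6285.

\bibitem[RS]{RS} A. Raghuram, F. Shahidi, On certain period relations for cusp forms on $\GL_n$, \emph{Int. Math. Res. Not.} (2008).

\bibitem[Sh]{Sh} F. Shahidi, On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$, \emph{Pacific J. Math.} 181 (1997).

\end{thebibliography}

\end{document}
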